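\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\tmix}{\tau_{\mathrm{mix}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Newman--Watts small world]{A short proof of the mixing time bound for the Newman--Watts small world}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A few random shortcuts turn a ring of $n$ vertices into a ``small world'', in which distances are logarithmic in $n$. Addario-Berry and Lei proved that lazy random walk on this graph, the Newman--Watts small world, mixes in time of order $\log^2 n$. We give a short and self-contained proof of their theorem, including its error probability and its expectation bound. The expansion of the graph is controlled by a single first moment computation, which covers all shortcut densities at once and requires no enumeration of connected subgraphs.
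\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many large networks are sparse and locally clustered, and yet have short paths between all pairs of nodes. The standard models of this small-world behaviour, due to Bollob\'as and Chung \cite{BC}, Watts and Strogatz \cite{WS}, and Newman and Watts \cite{NW}, all start from a ring and introduce random long-range edges. A random walk on such a network uses the long edges to spread quickly, but it can be delayed in stretches of the ring that have none. The mixing time measures the outcome of this competition.

For the Newman--Watts model, Durrett \cite{Durrett} placed the mixing time between constant multiples of $\log^2 n$ and $\log^3 n$, and Addario-Berry and Lei \cite{AL} showed that $\log^2 n$ is the correct order. They count connected subgraphs by Lagrange inversion, and estimate separately the edges leaving a set, the edges inside it, and the volume of very large sets. A renormalization argument handles low shortcut densities, and a conductance bound of Fountoulakis and Reed \cite{FR} completes the proof. The simplest earlier proof we know is that of Krivelevich, Reichman and Samotij \cite{KRS}, who obtain the upper bound, with probability tending to one, for every connected base graph of bounded degeneracy. They too rely on \cite{FR}. In place of Lagrange inversion they use an encoding of connected sets, with which they enumerate sets by size, boundary and number of components, together with the shortcuts joining these components; edges inside a set are bounded by a further lemma. Later work treats typical starting points \cite{EMPS} and shortcuts whose probability depends on their length \cite{DGGJV,BHSSS}. The purpose of this paper is to give a simpler proof of the theorem of \cite{AL}.

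For integers $n\ge k\ge 1$, let $R=R_{n,k}$ be the graph on $[n]=\{1,\dots,n\}$ in which two distinct vertices are adjacent if their cyclic distance is at most $k$. Given $0<p<1$, declare each pair of vertices to be a \emph{shortcut} with probability $p$, independently. The \emph{Newman--Watts small world} $H=H_{n,k,p}$ is the simple graph whose edges are the edges of $R$ and the shortcuts. (A shortcut that duplicates a ring edge has no effect on $H$.)

The \emph{lazy simple random walk} $(X_t)_{t\ge0}$ on a connected graph $G=(V,E)$ has transition matrix $P$ with $P(x,x)=1/2$ and $P(x,y)=1/(2d(x))$ for $y$ adjacent to $x$, where $d(x)$ is the degree of $x$. It is reversible with respect to $\pi(x)=d(x)/(2|E|)$. Its \emph{mixing time} is
\[
\tmix(G)=\max_{x\in V}\,\min\bigl\{t: |P^t(x,B)-\pi(B)|\le 1/4\text{ for all }B\subset V\bigr\}.
\]

\begin{thm}[\cite{AL}]\label{thm:main}
For all $c>0$ and $k\ge1$ there is $C_0=C_0(c,k)>0$ such that $H=H_{n,k,c/n}$ satisfies
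\[
C_0^{-1}\log^2 n\le \tmix(H)\le C_0\log^2 n
\]
with probability $1-O(n^{-3})$. Moreover, $\E[\tmix(H)]\le C_0(\log^2 n+1)$.
\end{thm}

Throughout we take $p=c/n$ and assume that $n$ is large in terms of $c$ and $k$; finitely many values of $n$ can be absorbed into the constants. We will prove that the upper bound fails with probability only $O(n^{-5})$. The expectation bound then follows, because every connected graph on $n$ vertices has mixing time $O(n^4\log n)$ (take $K=1$ and $L=n^2$ in Proposition~\ref{prop:mix} below).

The lower bound comes from a stretch of the ring without shortcuts, as in \cite{Durrett,AL}, and we prove it now. Let $r=\lfloor (\log n)/(16c)\rfloor$ and $\ell=2r+1$, and fix $M=\lfloor n/\ell\rfloor$ disjoint arcs of $\ell$ consecutive vertices. We search for an arc that meets no shortcut. In each round, pick an arc and examine the unexamined pairs meeting it, one at a time. If a shortcut is found, end the round and discard the one or two arcs that it meets. No known shortcut meets a surviving arc, so, given the past, each round succeeds with probability at least $(1-p)^{\ell n}\ge e^{-2c\ell}\ge n^{-1/2}$. At least $M/2$ rounds are available, so the search fails with probability at most $(1-n^{-1/2})^{M/2}=O(n^{-3})$.

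Suppose that it finds an arc $I$, and start the walk at the centre of $I$. Until it leaves $I$, the walk takes independent symmetric steps of size at most $k$. By Kolmogorov's maximal inequality, at every time $t\le r^2/(4k^2)$ it lies in $I$ with probability at least $1-k^2t/r^2\ge 3/4$. The vertices of $I$ have minimum degree in $H$, so $\pi(I)\le \ell/n<1/2$. Hence $\tmix(H)>r^2/(4k^2)$, as required.

It remains to prove the upper bound. Section~\ref{sec:mix} reduces it to one isoperimetric inequality for connected sets. The ideas of that section are known, and we include short proofs so that no mixing theorem has to be quoted. Section~\ref{sec:count} contains a counting lemma for arbitrary sets. The main simplification is in Section~\ref{sec:expansion}, where the isoperimetric inequality is obtained by applying Markov's inequality to one weighted sum. Section~\ref{sec:proof} puts the pieces together.

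\subsection{Notation}
For a set $S$ of vertices of a graph $G$, we let $\vol(S)=\sum_{v\in S}d(v)$, and let $\partial S$ be the set of edges with exactly one endpoint in $S$. A subscript indicates the graph when necessary. The \emph{components} of $S$ are those of the induced subgraph $G[S]$, and $S$ is \emph{connected} if it has exactly one. We write $T_A=\min\{t\ge0:X_t\in A\}$, and $\E_x$ for expectation when $X_0=x$. Logarithms are natural unless a base is shown. We will use the bound
\begin{equation}\label{eq:mgf}
\E\bigl[\theta^{\Bin(N,p)}\bigr]=(1+p(\theta-1))^N\le e^{Np(\theta-1)},\qquad \theta>0.
\end{equation}

\section{Mixing time via hitting time bounds}\label{sec:mix}

In this section $G=(V,E)$ is any connected graph with $n\ge2$ vertices, and $\bar d=2|E|/n\ge1$ is its average degree. The following statement is in the spirit of \cite{FR}.

\begin{prop}\label{prop:mix}
Let $K,L\ge1$, and suppose that
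\begin{equation}\label{eq:iso}
\vol(S)\le K\max(|\partial S|,L)\qquad\text{for all connected $S$ with $|S|\le n/2$.}
\end{equation}
Then $\tmix(G)\le 2K^2(L^2+1+\log|E|)(11+\log\bar d)$.
\end{prop}

The proposition is the combination of two lemmas about the quantity
\[
h=\max\{\E_x T_A: x\in V,\ A\subset V,\ |A|\ge n/2\}\ge1.
\]
The first uses the level sets of the Green function, following Benjamini and Kozma \cite{BK}, Lyons, Morris and Schramm \cite{LMS}, and most closely Delmotte and Rau \cite{DR}.

\begin{lem}\label{lem:hit}
If \eqref{eq:iso} holds, then $h\le 2K^2(L^2+1+\log|E|)$.
\end{lem}

\begin{proof}
Fix $A$ with $|A|\ge n/2$ and $x\notin A$. Let $d(y)g(y)$ be the expected number of visits to $y$ strictly before $T_A$, starting from $x$. Then $g=0$ on $A$, and decomposing visits according to the previous step gives
\[
\sum_{z\sim y}(g(y)-g(z))=2\cdot\ind_{\{y=x\}},\qquad y\notin A.
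\]
For $0\le u<\max g$ let $S_u=\{y:g(y)>u\}$, so that $|S_u|\le n/2$. Sum the last identity over a component $D$ of $S_u$. On the left, edges inside $D$ cancel and every edge of $\partial D\neq\emptyset$ contributes a positive amount, so $x\in D$. Thus $S_u$ is connected, and the drops of $g$ along the edges of $\partial S_u$ sum to $2$.

List the edges of $G$ as $y_1z_1,y_2z_2,\dots$ with $\delta_j=g(y_j)-g(z_j)\ge0$ and $g(y_1)\ge g(y_2)\ge\cdots$. Let $J_u=\{j:g(z_j)\le u<g(y_j)\}$, which indexes $\partial S_u$. Since $\sum_{j\in J_u}\delta_j=2$, the Cauchy--Schwarz inequality gives $|\partial S_u|^2\le 2\sum_{j\in J_u}1/\delta_j$. If $j\in J_u$, then the first $j$ edges all meet $S_u$, so $\vol(S_u)\ge j$. Considering the two cases of the maximum in \eqref{eq:iso}, we get
\[
\frac{\vol(S_u)}{|\partial S_u|^2}\le a_j:=\frac{K^2}{j}+KL\cdot\ind_{\{j\le KL\}}\qquad\text{for all }j\in J_u.
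\]
Therefore $\vol(S_u)\le2\sum_{j\in J_u}a_j/\delta_j$. Each $j$ belongs to $J_u$ for an interval of values $u$ of length $\delta_j$, so
\[
\E_xT_A=\sum_y d(y)g(y)=\int_0^{\max g}\vol(S_u)\,du\le 2\sum_{j=1}^{|E|}a_j\le 2K^2(1+\log|E|+L^2).\qedhere
\]
\end{proof}

That hitting times of large sets control mixing goes back to Aldous \cite{Aldous}; see also Peres and Sousi \cite{PS} and Oliveira \cite{Oliveira}. The next proof is the ``good set'' argument of Basu, Hermon and Peres \cite{BHP}, with a telescoping sum in place of Starr's maximal inequality.

\begin{lem}\label{lem:hitmix}
We have $\tmix(G)\le h(11+\log\bar d)$.
\end{lem}

\begin{proof}
The matrix $P$ is self-adjoint on $\ell^2(\pi)$, with eigenvalues in $[0,1]$. Let $\phi$ be an eigenfunction with eigenvalue $\lambda<1$, with its sign chosen so that $\{\phi\le0\}$ has at least $n/2$ vertices, and let $T$ be the hitting time of this set. Since $\phi$ has mean zero, its maximum $\phi(x)$ is positive. Optional stopping gives
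\[
\phi(x)=\E_x\phi(X_T)+(1-\lambda)\,\E_x\sum_{t<T}\phi(X_t)\le(1-\lambda)h\,\phi(x),
\]
so $\lambda\le1-1/h$.

Now fix $B\subset V$, and let $f=\ind_B-\pi(B)$, which has mean zero and $\ell^2(\pi)$-norm $\|f\|\le1/2$. Put
\[
t_0=\lceil h(2+\log\bar d)\rceil,\qquad f^*=\sum_{t\ge t_0}|P^tf-P^{t+1}f|.
\]
Since $P^tf\to0$, we have $|P^tf|\le f^*$ pointwise for all $t\ge t_0$. For $t\ge h$ the function $\lambda^t(1-\lambda)$ is nondecreasing on $[0,1-1/h]$, so
\[
\|f^*\|\le\sum_{t\ge t_0}\Bigl(1-\frac1h\Bigr)^t\,\frac{\|f\|}{h}\le\frac{e^{-t_0/h}}{2}.
\]
Let $A=\{f^*\le1/8\}$. By Chebyshev's inequality, $|A^c|\le\bar dn\,\pi(A^c)\le16\,\bar dn\,e^{-2t_0/h}\le n/2$. Hence, from any starting point $x$, we have $T_A>8h$ with probability at most $1/8$. For $t=t_0+\lfloor8h\rfloor$, the strong Markov property at $T_A$ and the bound $|f|\le 1$ now give
\[
|P^t(x,B)-\pi(B)|=|\E_xf(X_t)|\le\tfrac18+\max_{A}f^*\le\tfrac14 .
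\]
This holds for all $x$ and $B$, and $t\le h(11+\log\bar d)$.
\end{proof}

\section{Counting subsets by percolation}\label{sec:count}

Let $m(S)$ be the number of components of $S$ \emph{in the ring} $R$. The next lemma says that, among sets of size $s$ with small boundary, each component contributes a factor of about $n/s$ to the count. It is a variant of Kesten's argument for counting lattice animals \cite{Kesten}, and it takes the place of the enumerations in \cite{AL,KRS}.

\begin{lem}\label{lem:count}
For $0<\eps\le1/2$ and $1\le s\le n$,
\[
\sum_{S\subset[n],\,|S|=s}\eps^{|\partial_RS|}\Bigl(\frac{\eps s}{n}\Bigr)^{m(S)}\le e^{4\eps s}.
\]
\end{lem}

\begin{proof}
Delete each edge of $R$ with probability $\eps$ and mark each vertex with probability $\eps s/n$, all independently. Let $U$ be the union of the resulting components that contain a mark. Given $S$ with $|S|=s$, choose a rooted spanning tree in each component of $R[S]$. If the tree edges survive, the edges of $\partial_RS$ are deleted, and the marked vertices are exactly the roots, then $U=S$. Using $1-x\ge e^{-2x}$ for $0\le x\le1/2$, we get
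\[
\Prob(U=S)\ge(1-\eps)^s\,\eps^{|\partial_RS|}\Bigl(\frac{\eps s}{n}\Bigr)^{m(S)}\Bigl(1-\frac{\eps s}{n}\Bigr)^n\ge e^{-4\eps s}\,\eps^{|\partial_RS|}\Bigl(\frac{\eps s}{n}\Bigr)^{m(S)}.
\]
These probabilities sum to at most one.
\end{proof}

\section{Bounding the volume of connected subgraphs of $H_{n,k,p}$}\label{sec:expansion}

A set $S$ that is connected in $H$ contains at least $m(S)-1$ shortcuts. This observation, also used in \cite{KRS}, is all that we need from connectivity. We will weight each shortcut inside $S$ by $n/|S|$. This one weight both cancels the factors $n/|S|$ from Lemma~\ref{lem:count} and bounds the number of edges inside $S$. Its cost in expectation is paid for by the shortcuts that should leave $S$.

\begin{prop}\label{prop:expansion}
There is $K=K(c,k)\ge1$ such that, with probability at least $1-n^{-5}$, every set $S$ that is connected in $H$ and has $|S|\le n/2$ satisfies
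\[
\vol_H(S)\le K\max(|\partial_HS|,\log n).
\]
\end{prop}

\begin{proof}
Let $S$ be any set of size $1\le s\le n/2$, and write $m=m(S)$. Let $Y$ and $Z$ be the numbers of shortcuts with two endpoints and with exactly one endpoint in $S$, respectively. They are independent, with laws $\Bin(\binom s2,p)$ and $\Bin(s(n-s),p)$, so by \eqref{eq:mgf},
\begin{equation}\label{eq:tilt}
\E\bigl[(n/s)^Y4^{-Z}\bigr]\le\exp\Bigl(\tfrac12\,ps(n-s)-\tfrac34\,ps(n-s)\Bigr)\le e^{-cs/8}.
\end{equation}
Let $\eps=\min(1/2,c/40)$, and give $S$ the weight
\[
w(S)=e^{\eps s}\,\eps^{|\partial_RS|+m}\,4^{-Z}\,(n/s)^{Y-m}.
\]
By \eqref{eq:tilt} and Lemma~\ref{lem:count}, the expected total weight of the sets of size $s$ is at most $e^{\eps s-cs/8+4\eps s}\le1$. Summing over $s$ and applying Markov's inequality, we find that with probability at least $1-n^{-5}$ every $S$ has $w(S)\le n^6$.

Assume that this event occurs. Let $S$ be connected in $H$, and write $b=|\partial_HS|$. Since $Y-m+1\ge0$ and $2\le n/s\le n$, we have $(n/s)^{Y-m}\ge2^{Y-m}/n$. Also $Z\le b$, and $m\le|\partial_RS|\le b$ because $R$ is connected. Therefore
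\[
n^6\ge w(S)\ge e^{\eps s}\,2^Y(\eps^2/8)^b/n,
\]
or equivalently
\[
\eps s+Y\log2\le b\log(8/\eps^2)+7\log n.
\]
Finally, $S$ spans at most $ks$ ring edges, so
\[
\vol_H(S)\le2ks+2Y+b\le\frac{2k}{\eps}(\eps s+Y\log2)+b.
\]
The proposition follows with $K=1+(2k/\eps)(7+\log(8/\eps^2))$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By the arguments in the introduction, we need only show that $\tmix(H)\le C_0\log^2n$ with probability $1-O(n^{-5})$.

\begin{proof}[Proof of the upper bound]
By \eqref{eq:mgf} with $\theta=2$ and Markov's inequality, the probability that there are more than $(c+1)n$ shortcuts is at most $e^{cn/2}2^{-(c+1)n}\le2^{-n}$. So, with probability at least $1-n^{-5}-2^{-n}$, the graph $H$ has average degree at most $2(k+c+1)$ and, by Proposition~\ref{prop:expansion}, satisfies \eqref{eq:iso} with $L=\log n$. On this event Proposition~\ref{prop:mix} and the bound $|E(H)|\le n^2$ give
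\[
\tmix(H)\le2K^2(\log n+1)^2\bigl(11+\log(2k+2c+2)\bigr)\le C_0\log^2n.\qedhere
\]
\end{proof}

We close with two remarks. First, the upper bound used only that $R$ is connected and that every set $S$ spans at most $k|S|$ of its edges. The same proof therefore gives the mixing theorem of \cite{KRS} for connected $k$-degenerate base graphs, with error probability $O(n^{-5})$.

Second, a reader who is willing to quote \cite{FR}, as \cite{AL} and \cite{KRS} do, can obtain the upper bound without Section~\ref{sec:mix}. In the form stated in \cite[Theorem~2]{AL}, that result bounds $\tmix$ by an absolute constant times $\sum_{i=1}^{\lceil\log_2|E|\rceil}\rho_i^2$. Here $\rho_i$ is the largest value of $\vol(S)/|\partial S|$ over connected sets with $2^{-i}|E|\le\vol(S)\le2^{1-i}|E|$, or zero if there are none. Work on the event of the preceding proof. For $|S|\le n/2$ the ratio is at most $K$ unless $\vol(S)\le K\log n$, and it never exceeds $\vol(S)$, so these sets contribute $O(\log n)+O(\log^2n)$ to the sum. Sets with $|S|>n/2$ occur for only $O(1)$ values of $i$. For them, summing \eqref{eq:iso} over the components of $S^c$ gives $\vol(S)\le\vol(S^c)\le K|\partial S|\log n$, so they also contribute $O(\log^2n)$.

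\end{document}
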